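\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}

\title{\textbf{The minimum covariance determinant estimator in high dimensions: a spin glass approach}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimum covariance determinant (MCD) estimator is often used when the dimension $p$ is a sizeable fraction of the sample size $n$. Its classical theory keeps $p$ fixed, and its calibration for larger $p$ rests on simulation. We determine the limiting behavior of the estimator for Gaussian data when $p/n\to\gamma$ and a fraction $\alpha>\gamma$ of the sample is retained. The optimal log-determinant lies below that of a typical subset by $\cE\sqrt n+o_P(\sqrt n)$, where $\cE$ is the ground state energy of an explicit spin glass. Although the subset is optimized, the squared error of the location estimate, the spectrum and the extreme eigenvalues of the scatter estimate, and all the robust distances have the same first-order limits as for a subset chosen before seeing the data. Hence the asymptotic efficiency is exactly $\alpha$, and with probability tending to one the usual reweighting step rejects every observation outside the optimal subset.
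\end{abstract}

\section{Introduction}

Given $n$ observations in $\R^p$, the minimum covariance determinant (MCD) estimator of Rousseeuw (1984) keeps the $h$ observations with the smallest generalized variance and reports their mean and covariance. For fixed $p$ it is well understood. Butler et al.\ (1993) and Cator and Lopuha\"a (2012) obtained its limit distribution, Croux and Haesbroeck (1999) computed its efficiency, and Lopuha\"a (1999) analyzed the reweighting step that follows it in practice.

These results are a poor guide once $p$ is not negligible compared with $n$, and several corrections have been proposed. Pison et al.\ (2002) fitted correction factors for the determinant by simulation. Hardin and Rocke (2005) approximated the robust distances by a scaled $F$ distribution. Cerioli et al.\ (2009) documented that outlier tests based on the MCD can be far too liberal, and Boudt et al.\ (2020) regularized the objective. The natural framework for such questions is the limit in which $p$ is proportional to $n$. Exact results in this limit are known for regression M-estimators (El Karoui et al., 2013) and for the scatter estimators of Maronna and Tyler (Couillet et al., 2015; Zhang et al., 2016). To our knowledge, the corresponding limits for the MCD have remained open, even for normal data.

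There are two obstacles. First, the results just cited start from a convex problem or from a fixed-point equation with a unique solution, whereas the MCD solves a combinatorial problem. Second, the error cannot be found by uniform convergence over the candidate subsets. There are exponentially many of them, and their means and extreme eigenvalues have different limits. One has to understand which subsets the determinant prefers.

We show that the log-determinant, as a function of the subset, can be replaced by the Hamiltonian of a mean-field spin glass. For normal data with $h/n\to\alpha$ and $p/n\to\gamma\in(0,\alpha)$, this gives four results. 1) The minimal log-determinant is determined up to $o_P(\sqrt n)$. 2) A test that uses $o(\sqrt n)$ matrix--vector products with the data, and rejects a fixed subset with exponentially small probability, does not reject the MCD subset either. 3) The squared location error tends to $\gamma/\alpha$, and the scatter estimate follows the Marchenko--Pastur law with ratio $\gamma/\alpha$, including its edges. 4) The robust distances split into two separated groups, and the standard cutoff rejects the whole upper group. The results concern the exact minimizer and every subset within $o_P(\sqrt n)$ of the minimum.

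Section 2 fixes the notation and explains what can be proved for all subsets at once. Section 3 introduces the spin glass and states the two main theorems. Section 4 derives the statistical properties of the estimator. Section 5 discusses the limits of the analysis. All proofs are given in the Supplementary Material at the end of the paper.

\section{The MCD Estimator}

Let $x_1,\dots,x_n$ be independent $N_p(\mu,\Sigma)$ vectors, forming the rows of a matrix $X$. The estimator is affine equivariant, so we take $\mu=0$ and $\Sigma=I_p$. For general parameters, our statements apply to $\Sigma^{-1/2}(\hat\mu-\mu)$ and $\Sigma^{-1/2}\hat S\Sigma^{-1/2}$. Throughout, we assume that
\begin{equation}\label{regime}
\alpha_n:=h/n\to\alpha,\qquad p/n\to\gamma,\qquad 0<\gamma<\alpha<1,
\end{equation}
and we write $y=\gamma/\alpha$, $\lambda_\pm=(1\pm\sqrt y)^2$ and $\nu=h-1$.

Let $\cH$ be the family of $h$-element subsets of $\{1,\dots,n\}$. For $H\in\cH$, put
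\[
\bar x_H=\frac1h\sum_{i\in H}x_i,\qquad
S_H=\frac1\nu\sum_{i\in H}(x_i-\bar x_H)(x_i-\bar x_H)^T,\qquad
L_H=\log\det S_H,
\]
and $D_i^2(H)=(x_i-\bar x_H)^TS_H^{-1}(x_i-\bar x_H)$. The MCD subset attains $L_{\min}=\min_HL_H$. For $\eta>0$, let
\[
\cN_\eta(X)=\{H\in\cH:\ L_H\le L_{\min}+\eta\sqrt n\}.
\]
We call $\hat H=\hat H(X)$ a \emph{near-minimizer} if $L_{\hat H}-L_{\min}=o_P(\sqrt n)$. The corresponding raw estimates are $\hat\mu=\bar x_{\hat H}$ and $\hat S=S_{\hat H}$.

In practice $\hat S$ is multiplied by a consistency factor. With $\chi^2_{p,a}$ the $a$-quantile of $\chi^2_p$, two usual choices are
\begin{equation}\label{factor}
\hat c=\frac{\alpha_n}{\PP(\chi^2_{p+2}\le\chi^2_{p,\alpha_n})}
\qquad\text{and}\qquad
\hat c=\frac{\operatorname{med}_iD_i^2(\hat H)}{\chi^2_{p,0.5}}.
\end{equation}
The reweighting step then rejects the observations with $D_i^2(\hat H)>\hat c\,\chi^2_{p,0.975}$ and recomputes the estimates from the rest (Rousseeuw and Van Driessen, 1999).

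For a subset $H$ fixed in advance, $\nu S_H$ is a Wishart matrix. Its rescaled spectrum follows the law $\mathrm{MP}_y$ of Marchenko and Pastur (1967), which is supported on $[\lambda_-,\lambda_+]$. The extreme eigenvalues of $S_H$ tend to $\lambda_\pm$, and $\|\bar x_H\|^2\to y$. Standard concentration arguments extend a part of this to all subsets.

\begin{lem}\label{lem:uniform}
Assume \eqref{regime}.

(a) There is $\kappa=\kappa(\alpha,\gamma)>1$ such that, for large $n$ and with probability at least $1-4^{-n}$, all eigenvalues of all $S_H$, $H\in\cH$, lie in $[1/\kappa,\kappa]$.

(b) For any data-dependent $H\in\cH$, the empirical spectral distribution of $S_H$ converges weakly in probability to $\mathrm{MP}_y$.
\end{lem}

We call a data matrix \emph{regular} if it has the property in (a). The proof of Lemma~\ref{lem:uniform} is in Section S1.

The other limits do not hold uniformly. Write $\varphi_\alpha$ for the standard normal density at its $\alpha$-quantile. If $H$ consists of the observations with the largest first coordinates, then $\|\bar x_H\|^2\to y+\varphi_\alpha^2/\alpha^2$. If $H$ consists of those with the smallest values of $|x_{i1}|$, then the first diagonal entry of $S_H$ tends to a constant below one that does not depend on $\gamma$. For small $\gamma$, the smallest eigenvalue then stays below $\lambda_-$. Since a small eigenvalue lowers the determinant, one might expect the MCD to favor such subsets. We shall see that it does not.

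\section{A Spin Glass Approximation}

Put
\[
\theta=\frac{\gamma}{\alpha(\alpha-\gamma)},\qquad \rho=\frac{\theta}{4+\theta}.
\]
Encode a set $A\subseteq\{1,\dots,n\}$ by the spins $\sigma_i=1$ for $i\in A$ and $\sigma_i=-1$ otherwise. With independent standard normal coefficients $g_{i_1\dots i_k}$, define the mixed spin glass Hamiltonian
\[
U_n(A)=\sum_{k\ge1}\Big(\frac{2\rho^k}{k\,n^{k-1}}\Big)^{1/2}
\sum_{i_1,\dots,i_k=1}^ng_{i_1\dots i_k}\sigma_{i_1}\cdots\sigma_{i_k}.
\]
Its covariance is $-2n\log(1-\rho\,\sigma^T\sigma'/n)$. Therefore
\begin{equation}\label{incr}
\E\{U_n(A)-U_n(A')\}^2=4n\log\Big(1+\theta\,\frac{|A\triangle A'|}{2n}\Big).
\end{equation}

\begin{lem}\label{lem:energy}
The limit $\cE=\cE(\alpha,\gamma)=\lim_{n\to\infty}n^{-1}\E\max_{H\in\cH}U_n(H)$ exists. With $\bar\alpha=\min(\alpha,1-\alpha)$,
\[
\varphi_\alpha\sqrt{\frac{2\log(1+\theta\bar\alpha)}{\bar\alpha}}\ \le\ \cE\ \le\ \varphi_\alpha\sqrt{2\theta}.
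\]
\end{lem}

The proof, in Section S2, is the superadditivity argument of Guerra and Toninelli (2002). The constant $\cE$ is the ground state energy at magnetization $2\alpha-1$. Such constants are the subject of the Parisi theory (Talagrand, 2006; Auffinger and Chen, 2017), which we do not need here. The bounds are often close. For example, $0.200\le\cE\le0.204$ when $\alpha=0.75$ and $\gamma=0.1$.

Let $m_n=\sum_{t=0}^{p-1}\E\log(\chi^2_{\nu-t}/\nu)$, which is the expectation of $L_H$ for fixed $H$.

\begin{thm}\label{thm:value}
Assume \eqref{regime}.

(a) $L_{\min}=m_n-\cE\sqrt n+o_P(\sqrt n)$.

(b) There is $C_0=C_0(\alpha,\gamma)$ such that, for every $\eta>0$,
\[
\PP\big\{|\cN_\eta(X)|\le\exp(C_0\sqrt\eta\,n)\big\}\to1.
\]
\end{thm}

The proof is in Section S3. For finitely many overlapping subsets, joint Gaussian fluctuations of spectral statistics were obtained by Dumitriu and Paquette (2018). Here all $\binom nh$ subsets must be handled together. We reveal the variables one at a time and replace the contribution of each by a Gaussian process. Lindeberg replacement is standard for spin glasses (Carmona and Hu, 2006), and Dembo et al.\ (2017) found a ground state energy as the second-order term of extremal cuts in random graphs. In our problem the contributions are dependent, and each changes the logarithm of the partition function by an amount of order one. The usual third-order Taylor bound is therefore too weak, and we compare finitely many sampled subsets instead.

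Part (b) says that few subsets are nearly optimal. A change of the data of rank $o(\sqrt n)$ hardly alters which subsets these are. The next theorem combines the two facts. A \emph{$k$-query test} has access to a random seed independent of $X$. It makes at most $k$ queries, each returning $Xv$ or $X^Tu$ for a vector that may depend on the seed and on the earlier answers. It then accepts or rejects.

\begin{thm}\label{thm:transfer}
Assume \eqref{regime}, and let $k=o(\sqrt n)$ and $c_0>0$. For each $H\in\cH$ and $j\le n$, let $T_{H,j}$ be a $k$-query test that rejects with probability at most $e^{-c_0n}$. Then there is $\eta>0$ such that
\[
\PP\{T_{H,j}\text{ rejects for some }H\in\cN_\eta(X)\text{ and some }j\}\to0.
\]
In particular, for a near-minimizer $\hat H$, all the tests $T_{\hat H,j}$ accept with probability tending to one.
\end{thm}

The tests may share their seed. The proof, in Section S4, uses the Gaussian conditioning technique familiar from Bolthausen (2014) and Bayati and Montanari (2011).

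\section{Properties of the MCD Estimator}

This section treats the accuracy of the estimates, the behavior of the robust distances, and the effect of outliers. The proofs are in Section S5.

\subsection{Location and scatter}

\begin{thm}\label{thm:est}
Assume \eqref{regime}, and let $\hat H$ be a near-minimizer. Then the empirical spectral distribution of $\hat S$ converges weakly in probability to $\mathrm{MP}_y$, and, in probability,
\[
\|\hat\mu\|^2\to\frac\gamma\alpha,\qquad
\frac1p\|\hat S-I_p\|_F^2\to\frac\gamma\alpha,\qquad
\lambda_{\min}(\hat S)\to\lambda_-,\qquad
\lambda_{\max}(\hat S)\to\lambda_+.
\]
\end{thm}

For the mean and covariance of the whole sample, the first two limits equal $\gamma$. The efficiency of the MCD is therefore exactly $\alpha$, for both location and scatter.

The optimization is visible in the determinant, which is the quantity that Pison et al.\ (2002) calibrated. Theorem~\ref{thm:value} gives
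\[
(\det\hat S)^{1/p}=e^{m_n/p}\Big\{1-\frac{\cE}{\gamma\sqrt n}+o_P(n^{-1/2})\Big\}.
\]
The first factor is the ordinary Wishart bias, and the second is the effect of selection. As $\gamma\to0$, Lemma~\ref{lem:energy} gives $\cE\sim\varphi_\alpha\sqrt{2\gamma}/\alpha$. This agrees with the expansion $1+(\varphi_\alpha/\alpha)\sqrt{2/p}+o(p^{-1/2})$ of the first factor in \eqref{factor}.

\subsection{Robust distances and reweighting}

\begin{thm}\label{thm:dist}
Assume \eqref{regime}, and let $\hat H$ be a near-minimizer. Then, in probability,
\[
\max_{i\in\hat H}\Big|\frac{D_i^2(\hat H)}p-1\Big|\to0,\qquad
\max_{i\notin\hat H}\Big|\frac{D_i^2(\hat H)}p-\frac{\alpha}{\alpha-\gamma}\Big|\to0.
\]
\end{thm}

Hardin and Rocke (2005) treat the rescaled scatter estimate as a Wishart matrix with $m$ degrees of freedom, independent of the excluded points. Their approximation centers $D_i^2/p$ near $m/(m-p)$. By Theorem~\ref{thm:dist}, this is correct to first order precisely when $m/h\to1$. The chi-square approximation fails already at first order.

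\begin{cor}\label{cor:rew}
Assume \eqref{regime} with $\alpha>1/2$. Let $\hat H$ be a near-minimizer, and let $\hat c$ be either factor in \eqref{factor}. If $a_n\le1/2$ and $\log(1/a_n)=o(n)$, then
\[
\PP\big\{D_i^2(\hat H)>\hat c\,\chi^2_{p,1-a_n}\text{ for every }i\notin\hat H\big\}\to1.
\]
\end{cor}

Thus, on uncontaminated data, reweighting recovers none of the $n-h$ excluded observations. A Bonferroni correction of the cutoff does not change this.

\subsection{Robustness}

The bias of the MCD under point contamination is known to grow quickly with the dimension (Pe\~na and Prieto, 2001; Adrover and Yohai, 2002). For completeness, we record the form that this effect takes under \eqref{regime}.

\begin{prop}\label{prop:out}
Assume \eqref{regime}. Let $a>0$ and $A>2(a+1)/\log\{1/(1-y)\}$. Replace the last $\lceil A\log n\rceil$ observations by copies of a point $x_0$ with $\|x_0\|=n^{a+1}$. Then the exact MCD location of the resulting sample satisfies $\|\hat\mu\|\ge n^a$ with probability tending to one.
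\end{prop}

\section{Discussion}

When $p$ is proportional to $n$, the MCD lowers the log-determinant by an amount of order $\sqrt n$. Compressing the data in a single direction gains only $O(1)$, and Theorem~\ref{thm:transfer} shows that the optimal subset does not do so. Its first-order behavior on normal data is that of a random subsample.

Several questions are not settled here. We identify $\cE$ as a ground state energy and bound it, but we have no closed form for it. We do not claim that any practical algorithm returns a near-minimizer; for an arbitrary algorithm, only Lemma~\ref{lem:uniform} applies. The proofs use normality, and they do not cover $p\to\infty$ with $p=o(n)$. It would also be of interest to treat the regularized MCD and the minimum volume ellipsoid in the same way.

\section*{Supplementary Material}

Below, $n$ is large, and $c,C$ are positive constants that do not depend on $n$. We use the Sudakov--Fernique inequality: if two centered Gaussian processes on a finite set satisfy $\E(V_a-V_b)^2\le\E(V'_a-V'_b)^2$ for all $a,b$, then $\E\max V\le\E\max V'$. We also use Gaussian concentration for Lipschitz functions, and the bound
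\begin{equation}\label{hw}
\PP\{|z^TMz-\tr M|>un\}\le2e^{-cnu^2}\qquad(0\le u\le1)
\end{equation}
for $z\sim N_n(0,I_n)$ and $\|M\|\le1$. All three can be found in Vershynin (2018).

\subsection*{S1\quad Proof of Lemma \ref{lem:uniform}}

Fix $H$. Let $C_H$ be the orthogonal projection of $\R^n$ onto the $\nu$-dimensional space $V_H$ of vectors that are supported on $H$ and have coordinate sum zero. Then $\nu S_H=X^TC_HX=Z^TZ$, where $Z$ is the $\nu\times p$ standard Gaussian matrix that represents $C_HX$ in an orthonormal basis of $V_H$. By Davidson and Szarek (2001), its singular values satisfy
\begin{equation}\label{ds}
\PP\{s_{\max}>\sqrt\nu+\sqrt p+u\}\le e^{-u^2/2},\qquad
\PP\{s_{\min}<\sqrt\nu-\sqrt p-u\}\le e^{-u^2/2}.
\end{equation}

(a) Choose a constant $B\ge1$ with $\PP(s_{\max}>B\sqrt\nu)\le16^{-n}$. For $\varepsilon\in(0,1/2)$, fix an $(\varepsilon/B)$-net of the unit sphere with at most $(3B/\varepsilon)^p$ points. If $s_{\max}\le B\sqrt\nu$ and $s_{\min}\le\varepsilon\sqrt\nu$, then some point $v$ of the net has $\|Zv\|\le2\varepsilon\sqrt\nu$. Since $\PP(\chi^2_\nu\le u\nu)\le(eu)^{\nu/2}$, this has probability at most $(3B/\varepsilon)^p(4\varepsilon)^\nu$. As $\nu-p\ge cn$, the last bound is at most $16^{-n}$ for a small constant $\varepsilon$. A union bound over at most $2^n$ subsets proves (a).

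(b) Let $f$ be bounded and $1$-Lipschitz. By the Hoffman--Wielandt inequality, $p^{-1}\sum_if(s_i/\sqrt\nu)$ is a $(p\nu)^{-1/2}$-Lipschitz function of $Z$ in the Frobenius norm. As in Guionnet and Zeitouni (2000), it deviates from its mean by more than $\delta$ with probability at most $2e^{-p\nu\delta^2/2}$. This survives the union bound over $H$. The mean does not depend on $H$, and it converges by the Marchenko--Pastur theorem. \qed

\subsection*{S2\quad Proof of Lemma \ref{lem:energy}}

Keep $\theta$ fixed, and put $M(n,h)=\E\max_{|A|=h}U_n(A)\ge0$ for all $0\le h\le n$. Split the indices into blocks of sizes $n_1$ and $n_2$. By \eqref{incr} and the concavity of the logarithm, the increments of $U_n(A_1\cup A_2)$ dominate those of $U_{n_1}(A_1)+U_{n_2}(A_2)$, where the two summands are independent. The Sudakov--Fernique inequality gives
\[
M(n_1+n_2,h_1+h_2)\ge M(n_1,h_1)+M(n_2,h_2).
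\]
Fix $0<l<m$. Using $\min\{\lfloor h/l\rfloor,\lfloor(n-h)/(m-l)\rfloor\}$ blocks of size $m$, and dropping the nonnegative remainder, we obtain
\[
\liminf_{n\to\infty}\frac{M(n,h)}n\ge\frac{M(m,l)}m\min\Big\{\frac{\alpha m}{l},\frac{(1-\alpha)m}{m-l}\Big\}.
\]
Now let $m\to\infty$ along any sequence with $l/m\to\alpha$. This shows that the limit exists and does not depend on the sequence $h=h(n)$.

For the bounds, compare with $\Lambda(H)=\sum_{i\in H}g_i$, where the $g_i$ are independent standard normal. Its maximum is the sum of the $h$ largest $g_i$, so $n^{-1}\E\max_H\Lambda(H)\to\varphi_\alpha$. If $\delta=|H\setminus H'|/n>0$, the ratio of the squared increments of $U_n$ and $\Lambda$ is $2\log(1+\theta\delta)/\delta$. This ratio decreases in $\delta$ from the value $2\theta$, and $\delta\le\min(\alpha_n,1-\alpha_n)$. Both bounds follow from the Sudakov--Fernique inequality. \qed

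\subsection*{S3\quad Proof of Theorem \ref{thm:value}}

Let $z_1,\dots,z_p\in\R^n$ be the columns of $X$, and let $\mathcal F_t$ be generated by the first $t$ of them. Let $P_{H,t}$ be the orthogonal projection onto $V_H\cap\{z_1,\dots,z_t\}^\perp$. Almost surely its rank is $r_t=\nu-t\ge cn$. By Gram--Schmidt orthogonalization, $\det(\nu S_H)=\prod_{t=0}^{p-1}\|P_{H,t}z_{t+1}\|^2$. Hence
\[
Y_H:=-\sqrt n\,(L_H-m_n)=\sum_{t=0}^{p-1}Y_{H,t},\qquad
Y_{H,t}=-\sqrt n\,\big(\log\|P_{H,t}z_{t+1}\|^2-\E\log\chi^2_{r_t}\big).
\]
Part (a) states that $n^{-1}\max_HY_H\to\cE$ in probability. For two subsets, write $q=|H\cap H'|/n\le\alpha_n$, and put
\[
K(q,s)=\frac{2q}{\alpha_n^2-qs},\qquad 0\le s\le p/n.
\]
The denominator is bounded away from zero by \eqref{regime}.

\paragraph{Step 1: the conditional covariances are nearly deterministic.}
We claim that, with probability tending to one, for all $t<p$,
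\begin{equation}\label{overlap}
\max_{H,H'\in\cH}\Big|\frac{2n}{r_t^2}\tr(P_{H,t}P_{H',t})-K(q,t/n)\Big|\le Cn^{-1/4}.
\end{equation}
Fix $H,H'$ and let $Q_t=\tr(P_{H,t}P_{H',t})\in[0,r_t]$. Abbreviate $P=P_{H,t}$, $P'=P_{H',t}$ and $z=z_{t+1}$. Since $P_{H,t+1}=P-Pzz^TP/(z^TPz)$, we have
\[
Q_{t+1}-Q_t=-\frac{z^TPP'Pz}{z^TPz}-\frac{z^TP'PP'z}{z^TP'z}+\frac{(z^TPP'z)^2}{(z^TPz)(z^TP'z)}.
\]
Each of the three fractions lies in $[0,1]$. Given $\mathcal F_t$, the quadratic forms in the numerators have mean $Q_t$, and those in the denominators have mean $r_t$. Put $f(x)=x^2-2x$ and $\epsilon_t=Q_{t+1}-Q_t-f(Q_t/r_t)$. By \eqref{hw}, $\PP(|\epsilon_t|>u\mid\mathcal F_t)\le Ce^{-cnu^2}$ for $u$ below a constant. As $\epsilon_t$ is bounded, this holds for all $u$ after decreasing $c$. Consequently
\[
\E(e^{\lambda\epsilon_t}\mid\mathcal F_t)\le\exp\big(C|\lambda|/\sqrt n+C\lambda^2/n\big),\qquad\lambda\in\R.
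\]
Taking $|\lambda|$ to be a small multiple of $n^{3/4}$ gives $\PP(|\sum_{j<t}\epsilon_j|>n^{3/4})\le e^{-cn^{3/2}}$. There are at most $p\,4^n$ triples $(H,H',t)$. So with probability tending to one, all these partial sums are at most $n^{3/4}$ in absolute value.

The function $\tau(s)=q(\alpha_n-s)^2/(\alpha_n^2-qs)$ satisfies
\[
\tau(0)=q,\qquad\tau'(s)=f\Big(\frac{\tau(s)}{\alpha_n-s}\Big),\qquad 0\le\frac{\tau(s)}{\alpha_n-s}\le1,
\]
and $\tau''$ is bounded uniformly in $q$ and $s$. Also $Q_0=\tr(C_HC_{H'})=nq+O(1)$. Since $f$ is Lipschitz on bounded sets, the errors $e_t=Q_t-n\tau(t/n)$ obey
\[
|e_t|\le n^{3/4}+C+\frac Cn\sum_{j<t}|e_j|.
\]
Gronwall's inequality gives $|e_t|\le Cn^{3/4}$. This proves \eqref{overlap}, because $r_t=n(\alpha_n-t/n)-1$.

\paragraph{Step 2: replacing one variable.}
The kernel $K(q,s)=\sum_{j\ge1}2s^{j-1}\alpha_n^{-2j}q^j$ is positive semidefinite on $\cH$, since $q$ is an inner product of indicator vectors. Let $(G_{H,t})_{H\in\cH}$, $t<p$, be centered Gaussian processes with covariances $K(q,t/n)$, independent of each other and of $X$.

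Fix $b>0$ and condition on $\mathcal F_t$. For a probability vector $w$ on $\cH$, set
\[
A=\sum_Hw_He^{bY_{H,t}},\qquad A'=\sum_Hw_He^{bG_{H,t}}.
\]
We claim that $\E\log^2A$ and $\E\log^2A'$ are always bounded by a constant. We also claim that, if \eqref{overlap} holds at time $t$, then
\begin{equation}\label{onestep}
|\E\log A-\E\log A'|\le\delta_n,
\end{equation}
where $\delta_n\to0$ does not depend on $t$, $w$ or the conditioning.

For $|\lambda|\le2b$ and $u=-\lambda\sqrt n$,
\[
\log\E e^{\lambda Y_{H,t}}=\log\Gamma(r_t/2+u)-\log\Gamma(r_t/2)-u(\log\Gamma)'(r_t/2)\le C,
\]
because $(\log\Gamma)''(x)=O(1/x)$ as $x\to\infty$. The same bound holds for $G_{H,t}$. By Jensen's inequality, $\E A^{\pm2}$ and $\E(A')^{\pm2}$ are bounded, which gives the first claim.

Next draw $H_1,\dots,H_l$ independently from $w$, and let $A_l=l^{-1}\sum_{i\le l}e^{bY_{H_i,t}}$. Then $\E(A-A_l)^2\le C/l$ and $\E A_l^{-2}\le C$. Therefore
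\[
\E|\log A-\log A_l|\le\E\big\{|A-A_l|(A^{-1}+A_l^{-1})\big\}\le C/\sqrt l,
\]
and likewise for $A'$ and its analogue $A'_l$. It thus suffices to show, for fixed $l$, that $\E\log A_l-\E\log A_l'\to0$ uniformly over deterministic $H_1,\dots,H_l$.

Take any sequence of times, conditionings and $l$-tuples for which \eqref{overlap} holds. Pass to a subsequence along which the covariance matrix of $(G_{H_i,t})_{i\le l}$ converges, say to $\Xi$. By Taylor expansion,
\[
Y_{H_i,t}=-\frac{\sqrt n}{r_t}\big(z^TP_{H_i,t}z-r_t\big)+o_P(1).
\]
For $\beta\in\R^l$, the matrix $M=(\sqrt n/r_t)\sum_i\beta_iP_{H_i,t}$ has norm $O(n^{-1/2})$, and $2\tr M^2\to\beta^T\Xi\beta$ by \eqref{overlap}. After diagonalizing $M$, the Lindeberg theorem shows that $z^TMz-\tr M$ converges in law to $N(0,\beta^T\Xi\beta)$. So both $(Y_{H_i,t})_{i\le l}$ and $(G_{H_i,t})_{i\le l}$ converge in law to $N_l(0,\Xi)$, with bounded second moments. The variables $\log A_l$ and $\log A_l'$ are the same Lipschitz function of these two vectors, so their expectations have the same limit. This proves \eqref{onestep}.

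\paragraph{Step 3: replacing all variables.}
Put $G_H=\sum_{t<p}G_{H,t}$, and for $0\le t\le p$ define
\[
F_t=\frac1n\log\sum_H\exp\Big\{b\sum_{j<t}Y_{H,j}+b\sum_{j\ge t}G_{H,j}\Big\}.
\]
Thus $F_0$ involves only $G$, and $F_p$ only $Y$. To compare $F_{t+1}$ with $F_t$, condition on $\mathcal F_t$ and on the processes $G_{\cdot,j}$, $j>t$. This fixes $R_H=\sum_{j<t}Y_{H,j}+\sum_{j>t}G_{H,j}$, and it leaves the laws of $z_{t+1}$ and $G_{\cdot,t}$ unchanged. With $w_H\propto e^{bR_H}$ and $F^\circ=n^{-1}\log\sum_He^{bR_H}$, we have
\[
F_{t+1}=F^\circ+n^{-1}\log A,\qquad F_t=F^\circ+n^{-1}\log A'.
\]
Let $\psi$ satisfy $|\psi'|\le1$ and $|\psi''|\le1$. Expanding $\psi$ at $F^\circ$ and using Step 2,
\[
|\E\psi(F_{t+1})-\E\psi(F_t)|\le\frac{\delta_n+C\,\PP\{\eqref{overlap}\text{ fails at time }t\}}n+\frac C{n^2}.
\]
Summing over $t$ and using Step 1, we get $\E\psi(F_p)-\E\psi(F_0)\to0$, uniformly in such $\psi$. Since $\operatorname{Var}G_H\le Cn$, Gaussian concentration gives $\operatorname{Var}F_0\le C/n$. The choice $\psi(x)=\{1+(x-\E F_0)^2\}^{1/2}-1$ now yields
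\begin{equation}\label{univ}
\frac1n\log\sum_He^{bY_H}=\frac1n\E\log\sum_He^{bG_H}+o_P(1).
\end{equation}

\paragraph{Step 4: the Gaussian model.}
Let $H\ne H'$ and $\delta=\alpha_n-q=|H\triangle H'|/(2n)$. Then
\[
\E(G_H-G_{H'})^2=2\sum_{t<p}\{K(\alpha_n,t/n)-K(q,t/n)\}
=2\delta\sum_{t<p}\frac{2\alpha_n}{(\alpha_n-t/n)(\alpha_n^2-qt/n)}.
\]
The last sum, divided by $n$, differs by $o(1)$, uniformly in $\delta$, from
\[
\int_0^\gamma\frac{2\alpha\,ds}{(\alpha-s)\{\alpha^2-(\alpha-\delta)s\}}=\frac{2\log(1+\theta\delta)}{\delta},
\]
which is bounded away from zero. So the ratio of the squared increments of $G$ to those in \eqref{incr} tends to one uniformly. By the Sudakov--Fernique inequality, $n^{-1}\E\max_HG_H\to\cE$.

Separating the linear term of the series for $K$, we may write $G_H=a\sum_{i\in H}g_i+G'_H$. Here $a^2=2p/(n\alpha_n^2)\ge c$, and the $g_i$ are independent standard normal variables, independent of $G'$. Let $\pi(H)\propto e^{bG_H}$, and let $\pi_i$ be the $\pi$-probability that $i\in H$. Write $\mathsf h$ for the binary entropy function. By subadditivity of entropy,
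\[
\log\sum_He^{bG_H}=b\sum_H\pi(H)G_H-\sum_H\pi(H)\log\pi(H)\le b\max_HG_H+\sum_{i=1}^n\mathsf h(\pi_i).
\]
The log-odds of $\pi_i$ equal $abg_i$ plus a variable independent of $g_i$. Their density is therefore at most $1/(ab)$, and
\[
\E\,\mathsf h(\pi_i)\le\frac1{ab}\int_{\R}\mathsf h\Big(\frac1{1+e^{-u}}\Big)du\le\frac{C_1}b,
\]
with $C_1$ independent of $b$. Together with \eqref{univ}, this shows that for every $b>0$,
\begin{equation}\label{sandwich}
b\cE-o_P(1)\le\frac1n\log\sum_He^{bY_H}\le b\cE+\frac{C_1}b+o_P(1).
\end{equation}

\paragraph{Step 5: conclusion.}
The middle term of \eqref{sandwich} differs from $bn^{-1}\max_HY_H$ by at most $\log2$. Dividing by $b$ and letting $b\to\infty$ proves (a). Every $H\in\cN_\eta(X)$ has $Y_H\ge\max_JY_J-\eta n$. Hence, by (a) and \eqref{sandwich},
\[
\frac1n\log|\cN_\eta(X)|\le\frac1n\log\sum_He^{bY_H}-\frac bn\max_HY_H+b\eta\le\frac{C_1}b+b\eta+o_P(1).
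\]
Taking $b=\eta^{-1/2}$ proves (b) with $C_0=C_1+2$. \qed

\subsection*{S4\quad Proof of Theorem \ref{thm:transfer}}

We first compare two regular matrices $X,X'$ with $\operatorname{rank}(X-X')\le k$. Choose an orthonormal basis of $\R^p$ whose first $p-k$ vectors lie in the kernel of $X-X'$. In this basis, $S_J(X)$ and $S_J(X')$ have the same leading block, for every $J\in\cH$. The inverse of the Schur complement of that block is a principal block of $S_J^{-1}$, so its $k$ eigenvalues lie in $[1/\kappa,\kappa]$. It follows that $|L_J(X)-L_J(X')|\le2k\log\kappa$. For fixed $\eta$ and large $n$, we therefore have
\begin{equation}\label{nest}
\cN_\eta(X)\subseteq\cN_{2\eta}(X')\subseteq\cN_{3\eta}(X).
\end{equation}

Now fix $(H,j)$ and run $T_{H,j}$. Let $\Pi_1$ and $\Pi_2$ be the projections onto the orthogonal complements of its query vectors in $\R^n$ and in $\R^p$, respectively. Each query reveals linear functionals of $X$ that are determined by the past. By induction on the queries, given the seed and all the answers, $\Pi_1X\Pi_2$ is a standard Gaussian element of the subspace $\{\Pi_1M\Pi_2:M\in\R^{n\times p}\}$. Let $\tilde X$ be an independent copy of $X$, and put
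\[
X^{H,j}=\Pi_1X\Pi_2+(\tilde X-\Pi_1\tilde X\Pi_2).
\]
Given the seed and the answers, $X^{H,j}$ is a standard Gaussian matrix. It thus has the law of $X$ and is independent of the decision of $T_{H,j}$. Moreover, with $\Delta=X-\tilde X$, the difference $X-X^{H,j}=(I-\Pi_1)\Delta+\Pi_1\Delta(I-\Pi_2)$ has rank at most $k$.

Choose $\eta$ with $C_0\sqrt{3\eta}\le c_0/2$. Let $\Omega$ be the event that $X$ and all the $X^{H,j}$ are regular and that $|\cN_{3\eta}(X)|\le e^{c_0n/2}$. There are at most $n2^n$ pairs $(H,j)$, so $\PP(\Omega)\to1$ by Lemma~\ref{lem:uniform}(a) and Theorem~\ref{thm:value}(b). On $\Omega$, if $H\in\cN_\eta(X)$, then \eqref{nest} gives $H\in\cN_{2\eta}(X^{H,j})$ and $|\cN_{2\eta}(X^{H,j})|\le e^{c_0n/2}$. By the independence above,
\begin{align*}
&\PP\{\Omega,\ T_{H,j}\text{ rejects for some }H\in\cN_\eta(X)\text{ and some }j\}\\
&\qquad\le\sum_{H,j}\PP\{T_{H,j}\text{ rejects}\}\;\PP\big\{H\in\cN_{2\eta}(X),\ |\cN_{2\eta}(X)|\le e^{c_0n/2}\big\}\\
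&\qquad\le ne^{-c_0n}\,\E\Big[|\cN_{2\eta}(X)|\,\mathbf 1\big\{|\cN_{2\eta}(X)|\le e^{c_0n/2}\big\}\Big]\le ne^{-c_0n/2}.
\end{align*}
This tends to zero. \qed

\subsection*{S5\quad Proofs for Section 4}

Multiplying a vector by $S_H=X^TC_HX/\nu$ takes two queries. Below, $\delta\in(0,1)$ is fixed and arbitrary.

\paragraph{Proof of Theorem \ref{thm:est}.}
The limit of the spectral distribution is Lemma~\ref{lem:uniform}(b). The law $\mathrm{MP}_y$ has mean $1$ and variance $y$, so the Frobenius limit follows with the help of Lemma~\ref{lem:uniform}(a).

One query returns $\bar x_H$. Let the test reject if $|\|\bar x_H\|^2-y|>\delta$. For fixed $H$ we have $h\|\bar x_H\|^2\sim\chi^2_p$, so the rejection probability is exponentially small. Theorem~\ref{thm:transfer} gives $\|\hat\mu\|^2\to y$.

For the extreme eigenvalues we use the power method with a random start (Kuczy\'nski and Wo\'zniakowski, 1992). Let the common seed be $\omega\sim N_p(0,I_p)$, and let $l=\lceil\log^2n\rceil$. For each of $M=S_H$ and $M=2\kappa I_p-S_H$, the test computes $v=M^l\omega$ and the Rayleigh quotient $v^TS_Hv/\|v\|^2$. It rejects if either quotient lies outside $[\lambda_--\delta,\lambda_++\delta]$. This takes $O(\log^2n)$ queries. A Rayleigh quotient lies between the extreme eigenvalues, so by \eqref{ds} the rejection probability for fixed $H$ is exponentially small. By Theorem~\ref{thm:transfer}, the test for $\hat H$ accepts with probability tending to one.

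Take $H=\hat H$ and suppose that $X$ is regular. Then both matrices $M$ are positive definite, with norm at most $2\kappa$. Let $e$ be a unit top eigenvector of $M$. As $\omega$ is independent of $X$, we have $|e^T\omega|\ge\|\omega\|/n$ with probability tending to one. In that case, the eigenvalues of $M$ below $\lambda_{\max}(M)-\delta$ carry a fraction at most $n^2\{1-\delta/(2\kappa)\}^{2l}=o(1)$ of $\|v\|^2$. So the two quotients are within $2\delta$ of $\lambda_{\max}(\hat S)$ and $\lambda_{\min}(\hat S)$, respectively. The spectrum of $\hat S$ therefore lies in $[\lambda_--3\delta,\lambda_++3\delta]$ with probability tending to one. The opposite inequalities follow from the convergence to $\mathrm{MP}_y$. \qed

\paragraph{Proof of Theorem \ref{thm:dist}.}
For fixed $H$, the classical normal-theory distributions (see Hardin and Rocke, 2005) are
\[
\frac{h}{\nu^2}D_i^2(H)\sim\mathrm{Beta}\Big(\frac p2,\frac{\nu-p}2\Big)\quad(i\in H),\qquad
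D_i^2(H)\sim\Big(1+\frac1h\Big)\frac{\nu\,\chi^2_p}{\chi^2_{\nu-p+1}}\quad(i\notin H),
\]
with independent chi-square variables. Let $d_i(H)=1$ for $i\in H$ and $d_i(H)=\alpha/(\alpha-\gamma)$ otherwise. Then $|D_i^2(H)/\{p\,d_i(H)\}-1|\le\delta$ except with exponentially small probability.

Choose a polynomial $g$ with $|xg(x)-1|\le\delta$ on $[1/\kappa,\kappa]$. The test $T_{H,i}$ obtains $w=x_i-\bar x_H$ with one query, and computes $w^Tg(S_H)w$ with a bounded number of further queries. It rejects if
\[
\Big|\frac{w^Tg(S_H)w}{p\,d_i(H)}-1\Big|>3\delta.
\]
For regular $X$ we have $|w^Tg(S_H)w-D_i^2(H)|\le\delta D_i^2(H)$. So the rejection probability for fixed $(H,i)$ is exponentially small. By Theorem~\ref{thm:transfer}, with probability tending to one,
\[
\frac{1-3\delta}{1+\delta}\le\frac{D_i^2(\hat H)}{p\,d_i(\hat H)}\le\frac{1+3\delta}{1-\delta}\qquad\text{for all }i.
\]
Letting $\delta\to0$ completes the proof. \qed

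\paragraph{Proof of Corollary \ref{cor:rew}.}
The first factor in \eqref{factor} tends to one by the central limit theorem. The second tends to one in probability by Theorem~\ref{thm:dist}, because more than half of the indices belong to $\hat H$. The chi-square tail bound gives $\chi^2_{p,1-a_n}/p\to1$. Since $\alpha/(\alpha-\gamma)>1$, the claim follows from Theorem~\ref{thm:dist}. \qed

\paragraph{Proof of Proposition \ref{prop:out}.}
Let $m=\lceil A\log n\rceil$, and write $W_J=\sum_{i\in J}(x_i-\bar x_J)(x_i-\bar x_J)^T$ for any index set $J$. If $|J|=j$, deleting the index $i$ multiplies $\det W_J$ by
\[
1-\frac j{j-1}(x_i-\bar x_J)^TW_J^{-1}(x_i-\bar x_J),
\]
and the average of this factor over $i\in J$ is $1-p/(j-1)$. Let $H_0$ minimize the determinant among the $h$-subsets of unaltered observations. Deleting $m$ indices greedily gives $J\subset H_0$ with $\det W_J\le(1-p/h)^m\det W_{H_0}$.

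Apply Lemma~\ref{lem:uniform}(a) with $h-m$ in place of $h$, and apply \eqref{ds} to the original matrix $X$. With probability tending to one, $W_J\succeq cnI_p$, and every sum of unaltered observations has norm at most $Cn$. Adding the $m$ copies of $x_0$ to $J$ then multiplies the determinant by
\[
1+\frac{m(h-m)}h(x_0-\bar x_J)^TW_J^{-1}(x_0-\bar x_J)\le n^{2(a+1)}.
\]
By the choice of $A$, we have $(1-p/h)^mn^{2(a+1)}<1$ for large $n$. So every minimizing subset contains a copy of $x_0$, and $\|\hat\mu\|\ge n^{a+1}/h-C\ge n^a$. \qed

\end{document}
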